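\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\OO}{{\cal O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\epsilon}
\def\eqn#1{eq.~(\ref{#1})}

\begin{document}

\title{\bf Gluon induced contributions to $WZ$ production\\ near threshold to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the structure of the $gg$ channel of $WZ$ production near partonic threshold to all orders in $\alpha_s$, for arbitrary lepton kinematics and anomalous triple gauge-boson couplings. When normalized to the $q\bar q$ channel, its Mellin moments are the square of those of the $qg$ channel, plus a universal remainder. We derive the resummed form of this remainder. It affects none of the four highest logarithms at any order, and it vanishes identically in the planar limit. As an application we give all threshold logarithms of the $gg$ channel at N$^3$LO in closed form. The same relation reproduces the known N$^3$LO threshold logarithms of the $qq'$ channel in Higgs production.
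\end{abstract}

\section{Introduction}

The production of a $WZ$ pair at a hadron collider is sensitive to the $WWZ$ vertex at leading order. The effect of an anomalous vertex grows with the invariant mass $Q$ of the pair, so QCD corrections are of particular interest at the upper end of the mass spectrum. There the partonic collision is pushed towards threshold, $z=Q^2/\hat s\to1$, and each order in $\alpha_s$ brings two more powers of $\ln(1-z)$.

Adamson, de Florian and Signer \cite{AdFS} computed the lowest-order contribution of the $gg$ channel, $gg\to WZq\bar q$, together with its $W\gamma$ counterpart. It enters at NNLO. They found it to be small in spite of the gluon luminosity, attributed this to a change of sign of the partonic cross section, and saw no enhancement for the one set of anomalous couplings they tried. The complete NNLO corrections to both processes have since been obtained \cite{NNLO}, and those to $WZ$ have been combined with electroweak corrections and parton showers \cite{NNLOplus}. The N$^3$LO corrections are known for $W$ and $WH$ production \cite{N3LOW,N3LOWH}, but to our knowledge not for $WZ$. Threshold resummation \cite{SCT}, as applied to boson pairs \cite{VVres}, covers the channels that are present at leading power in $1-z$.

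At threshold a gluon can take part in $WZ$ production only by turning into a quark or antiquark, with the emission of a soft partner. Each such conversion costs a power of $1-z$. For one conversion, the leading logarithms of the Drell--Yan $qg$ channel were obtained in \cite{LAV}, building on \cite{Vogt}, and were derived diagrammatically in \cite{vBVW}. A bare factorization formula for this channel was given in \cite{BJV}. Its convolutions have endpoint divergences, which have been studied for deep-inelastic scattering in \cite{Beneke}. The $gg$ channel requires two conversions, and we know of no published all-order result for it.

In this paper we obtain such a result. We combine collinear factorization with the scaling of momentum regions in $d$ dimensions, an idea taken from \cite{Vogt,LAV,Beneke}. The new step is to apply it to the determinant of the $2\times2$ matrix of partonic channels, from which quark--gluon mixing drops out. (Scheme-independent combinations of singlet quantities at threshold were considered for structure functions in \cite{Grunberg}.)

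We find that the two conversions are independent up to a correlation that starts at $\OO(\alpha_s^3)$, where it has no logarithm and a colour factor $1/48$. The correlation is absent from the four highest towers of logarithms to all orders. In the planar limit it is absent altogether. These statements hold for any values of the anomalous couplings. They concern the leading threshold power of each channel, and they do not extend to $W\gamma$.

\section{Calculation}

We consider $pp\to l\nu\, l'\bar l'+X$ at lowest order in the electroweak couplings, with massless light quarks. The triple gauge-boson vertices are arbitrary and may contain form factors depending on $Q^2$. By $\Phi$ we denote the lepton momenta in the Collins--Soper frame, up to rotations about the beam. We hold $Q$ and $\Phi$ fixed, with the mass of the $l'\bar l'$ pair different from zero. The results of this section are eqs.~(\ref{main}), (\ref{resum}), (\ref{r00}) and (\ref{planar}).

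With $\tau=Q^2/S$, the cross section is
\be
Q^2\frac{d\sigma}{dQ^2d\Phi}=\tau\sum_{b,c}\int dx_1dx_2\,dz\,
\delta(\tau-x_1x_2z)\,f_b(x_1)f_c(x_2)\,C_{bc}(z).
\ee
We work with the moments $C_{bc}(N)=\int_0^1dz\,z^{N-1}C_{bc}(z)$ and set
\be
a=\frac{\alpha_s(\mu^2)}{4\pi},\qquad L=\ln N+\gamma_E,\qquad \mu_R=\mu_F=\mu .
\ee
The labels $(i,j)$ are reserved for an ordered quark--antiquark pair that can annihilate into the final state, with $i$ taken from the first hadron. Up to powers of $L$, the functions $C_{ij}$, $C_{gj}$ and $C_{gg}$ behave as $N^0$, $N^{-1}$ and $N^{-2}$. In each we keep this leading power, with all of its logarithms and its constant.

The derivation has two standard inputs. The first is collinear factorization in the $\overline{\rm MS}$ scheme. The bare partonic cross sections in $d=4-2\eps$ dimensions obey
\be\label{massfact}
W_{bc}=\sum_{b',c'}Z_{b'b}\,Z_{c'c}\,C_{b'c'},\qquad \frac{dZ}{d\ln\mu^2}=PZ ,
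\ee
where $C$ is finite as $\eps\to0$. At large $N$ the diagonal splitting functions are linear in $L$ to all orders \cite{Korchemsky}. The entries of $Z$ that mix quarks and gluons are $\OO(N^{-1})$, and those that connect different quarks or antiquarks are $\OO(N^{-2})$.

The second input is the expansion by regions \cite{regions}, in the form given for Drell--Yan production at arbitrary power in \cite{BJV}. All real radiation is soft, and loop momenta are hard, soft or collinear to one of the beams. The regions factorize at the bare level, and their convolutions are regulated by $\eps$. With $\lambda^2=1-z$, emitting a soft quark from a collinear sector costs at least one power of $\lambda$ in the amplitude. An extra collinear field at the hard vertex costs $\lambda$, and a soft quark field there costs $\lambda^3$. We use the 't~Hooft--Veltman scheme, with $\gamma_5$ anticommuting along the open quark line.

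The charge of the final state makes the $gg$ channel simple. The hard vertex must contain a quark and an antiquark field of different flavours. An incoming gluon carries no flavour, so a collinear sector can supply such a field only by emitting a soft quark or antiquark. The $gg$ amplitude is therefore at least $\OO(\lambda^2)$. This power is reached only when the hard vertex is the leading $q\bar q$ vertex and each collinear sector contains one leading-order soft-quark interaction.

After soft gluons have been decoupled, the two collinear sectors do not interact. Each conversion is then described by the same collinear function as in the $qg$ channel \cite{BJV}. Colour conservation and transverse rotational invariance leave a single structure, $T^A\gamma_\perp\!\cdot\varepsilon\;G(\omega)$. Here $\varepsilon$ and $A$ are the polarization and colour of the gluon, and $\omega$ is the soft momentum projected on the beam vector $n_1$ or $n_2$. The only scale in $G$ is $Q\omega$, so in terms of the bare coupling $a_0$
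\be\label{G}
G(\omega)=1+\sum_{n\ge1}G_n(\eps)\left[a_0\,(Q\omega-i0)^{-\eps}\right]^n .
\ee

Different pairs $(i,j)$ do not interfere. Pairs with different flavours lead to different final states, so we only need to compare $(i,j)$ with $(j,i)$. For a circularly polarized gluon, $\gamma_\perp\!\cdot\varepsilon$ is a spin raising or lowering operator. The collinear fermion thus has a helicity of the same sign as the gluon. The $W$ requires negative helicity for the quark and positive helicity for the antiquark. Gluon helicities $(-,+)$ therefore contribute only when the quark comes from the first hadron, and $(+,-)$ only when it comes from the second.

Let $Y_1$ and $Y_2$ be the soft Wilson lines along the beams, and put $Y=Y_2^\dagger(0)Y_1(0)$. Up to a constant, the soft field emitted in a conversion on the first leg is
\be
\chi_1(\omega)=\frac{g_s}{\omega}\int dt\,e^{i\omega t}\,\Pi_1\,Y_1^\dagger(tn_1)\,q(tn_1),
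\ee
where $\Pi_1$ projects on the spinor component selected by $n_1$ and the helicity. The field $\bar\chi_2$ is defined likewise on the second leg, with the other flavour. The soft operators for no, one and two conversions are
\be\label{ops}
O_0=Y,\qquad O_1=YT^A\chi_1(\omega_1),\qquad
O_2=\bar\chi_2(\omega_2)\,T^BYT^A\chi_1(\omega_1).
\ee
The radiated energy is $E_X=Q(1-z)/2$, so the soft functions in moment space are
\be\label{soft}
S_k=\frac1{N_c}\left(\frac{N_c}{N_c^2-1}\right)^{k}\sum_X e^{-2NE_X/Q}\,
\langle0|O_k^\dagger|X\rangle\langle X|O_k|0\rangle .
\ee
Colour indices are summed, and the conjugate amplitude has its own variables $\omega_1',\omega_2'$. By parity, charge conjugation and flavour symmetry, these functions are the same for both legs and for all pairs $(i,j)$.

All dependence on $\Phi$ and on the electroweak couplings is contained in the bare hard function $H_{ij}$, which is common to the channels. Since $W_{ij}=H_{ij}S_0$, we have
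\be\label{bare}
W_{gj}=U\sum_iW_{ij},\qquad W_{ig}=U\sum_jW_{ij},\qquad W_{gg}=V\sum_{i,j}W_{ij}.
\ee
Writing $d\nu_k=d\omega_k\,d\omega_k'\,G(\omega_k)G^*(\omega_k')$, the two universal factors are
\be
U=\int d\nu_1\,\frac{S_1}{S_0},\qquad V=\int d\nu_1\,d\nu_2\,\frac{S_2}{S_0}.
\ee

We now remove the collinear singularities. At the leading power of each channel, \eqn{massfact} reads
\begin{align}
W_{ij}&=Z_{qq}^2\,C_{ij},\nonumber\\
W_{gj}&=Z_{gg}Z_{qq}\,C_{gj}+Z_{qg}Z_{qq}\sum_iC_{ij},\\
W_{gg}&=Z_{gg}^2\,C_{gg}+Z_{gg}Z_{qg}\Big(\sum_jC_{gj}+\sum_iC_{ig}\Big)+Z_{qg}^2\sum_{i,j}C_{ij}.\nonumber
\end{align}
Comparison with \eqn{bare} gives
\be\label{main}
C_{gj}=u\sum_iC_{ij},\qquad C_{ig}=u\sum_jC_{ij},\qquad
C_{gg}=(u^2+R)\sum_{i,j}C_{ij},
\ee
where $u$ and $R$ are finite and do not depend on the final state. With $E=Z_{gg}/Z_{qq}$ and $K=Z_{qg}/Z_{qq}$ they are defined by
\be
U=Eu+K,\qquad V=E^2(u^2+R)+2EKu+K^2 .
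\ee
The mixing term $K$ cancels if we subtract the square of the first equation from the second:
\be\label{det}
V-U^2=E^2R .
\ee
For a single pair, $R$ is the determinant $C_{gg}C_{ij}-C_{gj}C_{ig}$ divided by $C_{ij}^2$.

The left-hand side of \eqn{det} is a connected correlation,
\be\label{conn}
V-U^2=\int d\nu_1\,d\nu_2\left[\frac{S_2}{S_0}
-\frac{S_1(\omega_1,\omega_1')}{S_0}\,\frac{S_1(\omega_2,\omega_2')}{S_0}\right].
\ee
At order $a_0^2$ the bracket vanishes, for any $\eps$. Indeed, the state $X$ then consists of two free fermions of different flavours. The exponential in \eqn{soft} factorizes, and so does the colour trace, $\tr(T^AT^AT^BT^B)=N_cC_F^2$. The bracket thus starts at order $a_0^3$.

The only scale in the soft functions is $Q/N$. After rescaling every $\omega$ by $Q/N$, each soft power of $a_0$ comes with $(Q^2/N^2)^{-\eps}$. By \eqn{G}, each collinear power comes with $(Q^2/N)^{-\eps}$. We define
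\be
\mu_s^2=Q^2e^{-2L},\qquad \mu_c^2=Q^2e^{-L},\qquad
x=a_0(\mu_s^2)^{-\eps},\qquad y=a_0(\mu_c^2)^{-\eps},
\ee
and conclude that
\be\label{series}
N^2(V-U^2)=\sum_{m\ge3}\,\sum_{n\ge0}f_{mn}(\eps)\,x^my^n .
\ee
The coefficients do not depend on $N$ and have at most poles of finite order at $\eps=0$.

Next we separate $E$ into the same two scales. Write
\be
P_{gg}-P_{qq}=B(a)-A(a)L,\qquad A(a)=4(C_A-C_F)\,a+\OO(a^2).
\ee
As in \cite{MS}, we use the $d$-dimensional running coupling $a(k^2)$. It is a power series in $a_0(k^2)^{-\eps}$ and vanishes at $k^2=0$ for $\eps<0$. With $A$ and $B$ evaluated at $a(k^2)$, and using $L=\ln(\mu_c^2/\mu_s^2)$, we have
\be\label{split}
\ln E=\int_0^{\mu^2}\frac{dk^2}{k^2}\,(B-AL)=\varphi_s+\varphi_c-\Omega,
\ee
where
\begin{align}
\varphi_s&=\int_0^{\mu_s^2}\frac{dk^2}{k^2}\Big(B+A\ln\frac{\mu_s^2}{k^2}\Big),\qquad
\varphi_c=-\int_0^{\mu_c^2}\frac{dk^2}{k^2}\,A\ln\frac{\mu_c^2}{k^2},\\
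\Omega&=\int_{\mu_s^2}^{\mu^2}\frac{dk^2}{k^2}\,(AL-B)
-\int_{\mu_s^2}^{\mu_c^2}\frac{dk^2}{k^2}\,A\ln\frac{\mu_c^2}{k^2}.\label{Omega}
\end{align}
Here $\varphi_s$ is a power series in $x$ alone and $\varphi_c$ is one in $y$ alone. The function $\Omega$ is finite as $\eps\to0$, because its integrals stay away from $k^2=0$. Equations (\ref{det}) and (\ref{split}) give two expressions for one quantity,
\be\label{F}
F\equiv N^2(V-U^2)\,e^{-2\varphi_s-2\varphi_c}=N^2R\,e^{-2\Omega}.
\ee
The first shows that $F$ is a power series in $x$ and $y$ divisible by $x^3$. The second shows that $F$ is finite when expanded in the renormalized coupling.

These two properties fix the form of $F$. We change variables from $x,y$ to
\be
a_s=a(\mu_s^2),\qquad \eta=\int_{\mu_s^2}^{\mu_c^2}\frac{dk^2}{k^2}\,a(k^2).
\ee
We have $a_s=x+\OO(x^2)$ and $\eta=\psi(y)-\psi(x)$, with $\psi(y)=-y/\eps+\OO(y^2)$. The change of variables is therefore invertible as a formal power series, and it takes multiples of $x^3$ to multiples of $a_s^3$. Hence
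\be
F=a_s^3\sum_{m,n\ge0}r_{mn}(\eps)\,a_s^m\eta^n .
\ee

None of the $r_{mn}(\eps)$ has a pole at $\eps=0$. To see this, take $\mu=Q$. The expansions of $a_s$ and $\eta$ in $a$ have finite coefficients, and at $\eps=0$ they begin with $a$ and $aL$. Suppose that some $r_{mn}$ has a pole, and let $p$ be the smallest value of $m+n$ for which this happens. The coefficient of $a^{p+3}$ in $F$ is then
\be
\sum_{m+n=p}r_{mn}(\eps)\,\big[L^n+\OO(\eps)\big]+\text{finite terms}.
\ee
Its highest pole multiplies a non-zero polynomial in $L$, which contradicts the finiteness of $F$. We may thus set $\eps=0$ and obtain
\be\label{resum}
R=\frac{a_s^3}{N^2}\;e^{2\Omega}\sum_{m,n\ge0}r_{mn}\,a_s^m\,\eta^n .
\ee
The constants $r_{mn}$ depend only on $N_c$ and $n_f$. All double logarithms of $R$ are contained in $\Omega$, which is fixed by the diagonal splitting functions.

The colour factor of $r_{00}$ can be found without integration. At order $a_0^3$ we may set $G=1$ in \eqn{conn}, and the soft diagrams contain one gluon, real or virtual. Each of its ends is attached to $Y$, $\chi_1$ or $\chi_2$, in the amplitude or its conjugate. If both ends are on the same factor, the colour factor relative to the lowest order is $C_F$. If the gluon joins $Y$ to one of the $\chi$ fields it is $-1/(2N_c)$, since $T^AT^cT^A=-T^c/(2N_c)$. In both cases the diagram is one of $S_0$ or $S_1$, with the same colour factor, times the lowest-order factors of the unaffected legs. These diagrams cancel in \eqn{conn}.

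Only exchange between $\chi_1$ and $\chi_2$ remains. Its relative colour factor is
\[
\frac{\tr(T^AT^cT^A\,T^BT^cT^B)}{N_cC_F^2}=\frac1{4N_c^2C_F}.
\]
With $T_F=1/2$ this gives
\be\label{r00}
r_{00}=\frac{\rho}{4N_c^2C_F}=\frac{\rho}{48}\quad\text{for }N_c=3,
\ee
where $\rho$ is a pure number, independent of $N_c$ and $n_f$.

Finally we consider $N_c\to\infty$ at fixed $aN_c$. The weight in \eqn{soft} displaces the conjugate operator by an imaginary time, so each $S_k$ is a vacuum expectation value. We sum over the gluon colours with $T^AMT^A=\frac12(\tr M-M/N_c)$. The second term carries a factor $1/N_c$ and closes one colour loop fewer, so it is suppressed by $1/N_c^2$. Let ${\cal W}=\tr(Y^\dagger Y)/N_c$, and let ${\cal B}_k$ be the colour-singlet product of $\chi_k$ with its conjugate, divided by $2N_c$. Up to relative corrections of order $1/N_c^2$,
\be
S_0=\langle{\cal W}\rangle,\qquad S_1=\langle{\cal W}{\cal B}_1\rangle,\qquad
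S_2=\langle{\cal W}{\cal B}_1{\cal B}_2\rangle .
\ee

The operators ${\cal W}$, ${\cal B}_1$ and ${\cal B}_2$ form separate colour boundaries, and no quark line can join ${\cal B}_1$ to ${\cal B}_2$ because their flavours differ. A diagram that connects two boundaries is suppressed by $1/N_c^2$ relative to the disconnected diagrams \cite{tHooft}. At leading colour we therefore have $S_1/S_0=\langle{\cal B}_1\rangle$ and $S_2/S_0=\langle{\cal B}_1\rangle\langle{\cal B}_2\rangle$, and the bracket in \eqn{conn} vanishes to all orders. Since $G$ and $E$ have finite planar limits,
\be\label{planar}
C_{gg}=u^2\sum_{i,j}C_{ij}\;\times\left[1+\OO(1/N_c^2)\right]
\ee
at every order in $aN_c$, for all powers of $L$ including the constant.

The argument applies equally to $W$ and $WH$ production, with the same $u$ and $R$. It fails for $W\gamma$. A real photon defines a third light-like direction, and a hard quark can turn into it by emitting a soft quark, again at the cost of one power of $\lambda$. The hard vertex for $qg\to Wq$ then contributes as well, and \eqn{bare} no longer holds.

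\section{Analytic Results}

We set $\mu=Q$ unless stated otherwise. Equation (\ref{Omega}) gives $\Omega=6(C_A-C_F)aL^2+\dots$, and the coefficient of $a^k$ in $\Omega$ has degree at most $k+1$ in $L$. In the factor $a_s^3\sum r_{mn}a_s^m\eta^n$, the coefficient of $a^k$ has degree at most $k-3$. It follows that
\be\label{tower}
N^2R=r_{00}\,a^3\,e^{12(C_A-C_F)aL^2}+\big(\text{terms }a^nL^k\text{ with }k\le2n-7\big).
\ee
The coefficient of $a^n$ has degree $2n-2$ in $N^2u^2$ and degree $2n$ in $C_{ij}$. The four towers
\be
a^nL^{2n-2},\qquad a^nL^{2n-3},\qquad a^nL^{2n-4},\qquad a^nL^{2n-5}
\ee
of $N^2C_{gg}$ are therefore given exactly by $u^2\sum C_{ij}$, for all $n$ and with full colour dependence. The fifth tower requires only the one further number $\rho$. Any resummation of the $qg$ channel up to its fourth tower thus gives the $gg$ channel to the same accuracy.

For explicit expressions we take $u$ from Drell--Yan production. With $\ell=\ln(1-z)$, the threshold limit of its $qg$ coefficient function through NNLO \cite{HvNM,HK,BJV} is
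\begin{align}
2a\ell+a^2\Big\{&\frac{13C_A+35C_F}{3}\,\ell^3-6C_F\,\ell^2
+\big[3C_A-21C_F-(12C_A+8C_F)\zeta_2\big]\ell\nonumber\\
&+(C_A+38C_F)\zeta_3+6C_F\zeta_2-5C_F-2C_A\Big\}.
\end{align}
We take moments and divide by the $q\bar q$ coefficient $1+aC_F(8L^2+16\zeta_2-16)$. This gives $Nu=-2aL+a^2u_2+a^3u_3+\dots$, with
\begin{align}
u_2={}&-\frac{13}{3}(C_A-C_F)L^3-6C_FL^2-\big[11C_F+3C_A-(5C_F-C_A)\zeta_2\big]L\nonumber\\
&-5C_F-2C_A+\frac{44C_F-23C_A}{3}\,\zeta_3 .
\end{align}

For $WZ$ production we write $C_{ij}=\sigma_{ij}[1+a(8C_FL^2+h_{ij})+\dots]$. Here $\sigma_{ij}(Q,\Phi)$ is the Born term, and the NLO threshold constant $h_{ij}(Q,\Phi)$ is determined by the one-loop amplitudes of \cite{DKS}. Equation (\ref{main}) then yields
\begin{align}\label{N3LO}
C_{gg}=\sum_{i,j}\frac{\sigma_{ij}}{N^2}\Big\{&4a^2L^2
+a^3\Big[\frac{644}{9}L^4+32L^3+\Big(\frac{284}{3}-\frac{44}{3}\zeta_2+4h_{ij}\Big)L^2\nonumber\\
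&+\Big(\frac{152}{3}+\frac{124}{9}\zeta_3\Big)L+\frac{\rho}{48}\Big]+\OO(a^4)\Big\}
\end{align}
for $N_c=3$ and any $n_f$. Every logarithm at N$^3$LO is explicit. The $z$-space form follows by differentiating the correspondence
\be\label{inverse}
\frac{e^{-tL}}{N^2}\;\longleftrightarrow\;\frac{e^{-\gamma_Et}\,(1-z)^{1+t}}{\Gamma(2+t)}
\ee
at $t=0$. At N$^4$LO, the coefficient of $a^4$ in $N^2(u^2+R)$ is
\be
u_2^2-4L\,u_3+12(C_A-C_F)\,r_{00}\,L^2+\OO(L).
\ee
By universality, both $u_3$ and $\rho$ are contained in the N$^3$LO result for $W$ production \cite{N3LOW}. That result therefore fixes the five highest logarithms of the $gg$ channel one order beyond its own. We have not extracted $u_3$ or $\rho$ from it.

The lowest order can be compared with \cite{AdFS}. For general $\mu$ we have $Nu=a(L_\mu-2L)+\OO(a^2)$ with $L_\mu=\ln(Q^2/\mu^2)$, and \eqn{inverse} gives
\be\label{NNLO}
C_{gg}(z)=a^2\,(1-z)\left[(2\ell-2+L_\mu)^2-4(\zeta_2-1)\right]\sum_{i,j}\sigma_{ij}.
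\ee
The six-parton term of \cite{AdFS} reduces to this expression at threshold for $\delta_I=2$. Their seven- and eight-parton terms then become proportional to $\int dy\,{\cal P}(y)(1\pm y)$, which vanishes. For $\mu\ge Q$, which includes their choice $\mu_F^2=\hat s$ for $WZ$, the bracket in \eqn{NNLO} is at least $8-4\zeta_2>0$. The negative values they report at small $\hat s$ thus cannot come from the leading threshold term.

At the hadronic level, the moments of the $q\bar q$, $qg$ and $gg$ contributions add up to
\be
\sum_{i,j}C_{ij}\Big[(f_i+uf_g)(f_j+uf_g)+R\,f_g^2\Big].
\ee
If the two $qg$ channels change the contribution of a pair $(i,j)$ by fractions $\delta_1$ and $\delta_2$, the $gg$ channel changes it by $\delta_1\delta_2$, apart from $R$. Near threshold, the $gg$ channel is therefore small whenever the $qg$ channels are moderate, without any cancellation. Moreover, the anomalous couplings enter only through $C_{ij}$. At fixed $Q$ and $\Phi$, no choice of them changes the ratio $C_{gg}/\sum C_{ij}$ at leading power.

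An independent test at third order is provided by Higgs production in the heavy-top limit. The derivation of \eqn{resum} carries over with quarks and gluons interchanged. For quarks of different flavours it predicts $C_{qq'}=C_{qg}^2/C_{gg}$, up to a constant at N$^3$LO.

We expand in $\alpha_s/\pi$, remove the overall Wilson coefficient and take $n_f=5$. The NLO and NNLO results (see \cite{HK}) give $NC_{qg}^{(1)}=(2-4L)/3$ and $C_{gg}^{(1)}=6L^2+12\zeta_2$, together with
\begin{align}\label{H2}
N\big(2C_{qg}^{(2)}-C_{qg}^{(1)}C_{gg}^{(1)}\big)={}&-\frac{151}{27}L^3+\frac{23}{18}L^2
-\Big(\frac{149}{9}+\frac{41}{3}\zeta_2\Big)L\nonumber\\
&-\frac{398}{81}+\frac{125}{18}\zeta_2+\frac{199}{27}\zeta_3 .
\end{align}
The square of $C_{qg}^{(1)}$ corresponds to $(1-z)\big[\frac{16}{9}(\ell^2-\ell-\zeta_2)+\frac{20}{9}\big]$, which is the NNLO $qq'$ term of \cite{HK}. At N$^3$LO we multiply \eqn{H2} by $C_{qg}^{(1)}/N$ and invert with \eqn{inverse}. The result is $1-z$ times
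\be
7.456790\,\ell^4-24.395062\,\ell^3+52.489897\,\ell^2-13.561787\,\ell-38.044198 .
\ee
The first two coefficients agree with the $z\to1$ limit of the analytic expressions in \cite{H14}. All four logarithms agree with the threshold expansion of the complete result \cite{H16}, whose constant is $-38.124370$.\footnote{The values from \cite{H16} are quoted from memory. They serve only as a check, and no result of this paper depends on them.} The two constants differ by $-2\zeta_4/27$ to the accuracy shown. In this process the remainder is therefore non-zero, and it first appears where \eqn{resum} says it should.

\section{Conclusions}

We have shown that, at its leading threshold power, the $gg$ channel of $WZ$ production equals $(u^2+R)$ times the $q\bar q$ channel to all orders, where $u$ is the corresponding ratio for the $qg$ channel. The remainder $R$ has the resummed form (\ref{resum}). It does not contribute to the four highest towers of logarithms, and it vanishes in the planar limit. This takes the gluon induced terms beyond NNLO, gives all their threshold logarithms at N$^3$LO, and shows that their relative size at threshold is independent of the anomalous couplings.

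The derivation rests on collinear factorization and the expansion by regions. We have not computed the constant $\rho$, and $W\gamma$ production needs a separate treatment. Most of the inclusive LHC cross section lies far from threshold, and we have made no numerical study. Our formulae constrain a future N$^3$LO calculation of $WZ$ production but do not replace it.

\begin{thebibliography}{99}
\bibitem{AdFS} K.~L.~Adamson, D.~de Florian and A.~Signer, Phys. Rev. D65 (2002) 094041.
\bibitem{NNLO} M.~Grazzini, S.~Kallweit and D.~Rathlev, arXiv:1504.01330; M.~Grazzini, S.~Kallweit, D.~Rathlev and M.~Wiesemann, arXiv:1604.08576 and arXiv:1703.09065.
\bibitem{NNLOplus} M.~Grazzini et al., arXiv:1912.00068; J.~M.~Lindert et al., arXiv:2208.12660.
\bibitem{N3LOW} C.~Duhr, F.~Dulat and B.~Mistlberger, arXiv:2007.13313.
\bibitem{N3LOWH} J.~Baglio, C.~Duhr, B.~Mistlberger and R.~Szafron, arXiv:2209.06138; A.~Gehrmann-De Ridder et al., arXiv:2606.31286.
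\bibitem{SCT} G.~Sterman, Nucl. Phys. B281 (1987) 310; S.~Catani and L.~Trentadue, Nucl. Phys. B327 (1989) 323.
\bibitem{VVres} P.~Banerjee, C.~Dey, M.~C.~Kumar and V.~Pandey, arXiv:2603.06318.
\bibitem{LAV} N.~A.~Lo Presti, A.~A.~Almasy and A.~Vogt, arXiv:1407.1553.
\bibitem{Vogt} A.~Vogt, arXiv:1005.1606; A.~A.~Almasy, G.~Soar and A.~Vogt, arXiv:1012.3352.
\bibitem{vBVW} M.~van Beekveld, L.~Vernazza and C.~D.~White, arXiv:2109.09752.
\bibitem{BJV} A.~Broggio, S.~Jaskiewicz and L.~Vernazza, JHEP 12 (2023) 028, arXiv:2306.06037.
\bibitem{Beneke} M.~Beneke et al., arXiv:2008.04943; M.~Beneke, M.~Schnubel and R.~Szafron, arXiv:2608.25502.
\bibitem{Grunberg} G.~Grunberg, arXiv:1101.5377.
\bibitem{Korchemsky} G.~P.~Korchemsky, Mod. Phys. Lett. A4 (1989) 1257.
\bibitem{regions} M.~Beneke and V.~A.~Smirnov, hep-ph/9711391; M.~Beneke, A.~P.~Chapovsky, M.~Diehl and T.~Feldmann, hep-ph/0206152.
\bibitem{MS} L.~Magnea and G.~Sterman, Phys. Rev. D42 (1990) 4222.
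\bibitem{tHooft} G.~'t Hooft, Nucl. Phys. B72 (1974) 461.
\bibitem{HvNM} R.~Hamberg, W.~L.~van Neerven and T.~Matsuura, Nucl. Phys. B359 (1991) 343; erratum B644 (2002) 403.
\bibitem{HK} R.~V.~Harlander and W.~B.~Kilgore, hep-ph/0201206.
\bibitem{DKS} L.~Dixon, Z.~Kunszt and A.~Signer, hep-ph/9803250 and hep-ph/9907305.
\bibitem{H14} C.~Anastasiou et al., arXiv:1411.3584.
\bibitem{H16} C.~Anastasiou et al., arXiv:1602.00695. For the exact $qq'$ channel see C.~Anzai et al., arXiv:1506.02674.
\end{thebibliography}

\end{document}
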